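\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sfZ}{\underline{\mathbb Z}}
\newcommand{\sfo}{\underline{o}}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Poincaré duality for groupoid homology]{Poincaré duality for groupoid homology\\ by resolving the orientation sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the duality theorem of Proietti and Yamashita, which identifies the homology of a groupoid with Euclidean orbits with the twisted compactly supported cohomology of its unit space.
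We show that the complex defining groupoid homology is obtained by applying the single functor $H_c^n$ to a resolution of the orientation sheaf.
The argument uses only the sheaf cohomology of spaces, and it allows arbitrary coefficients and nontrivial stabilizers.
\end{abstract}

\subjclass[2020]{22A22; 55N30, 37B02}
\keywords{groupoid homology, Poincaré duality, Thom isomorphism, acyclic resolutions.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this note we derive the Poincaré duality theorem of Proietti and Yamashita \cite[Theorem~B]{PY4} directly from the definition of groupoid homology.

Many dynamical systems, such as tiling flows and Anosov diffeomorphisms, come with a partition of a space $X$ into copies of $\R^n$.
Cutting the corresponding groupoid down to a transversal gives an étale groupoid, to which Crainic and Moerdijk \cite{CM00} attach homology groups.
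The duality theorem computes these groups on $X$ itself.
It is a homological counterpart of Connes's Thom isomorphism \cite{Con81}, and is applied in \cite{PY4} to a question of Putnam on Smale spaces \cite[Question~8.3.2]{Put14}.

\medskip
We prove it in the following form.

\begin{theoremA}[Theorem \ref{thm:duality}]\label{thmA}
Let $\tilde G$ be a locally compact groupoid with unit space $X$, whose range map is a fiber bundle with fiber $\R^n$.
Let $T$ be a generalized transversal of finite cohomological dimension, and put $G = \tilde G|_T$.
Then every $G$-sheaf $F$ satisfies
\[
H_k(G, F) \cong H_c^{n-k}(X, \bar F \otimes \omega) \qquad (k \in \Z),
\]
where $\bar F$ is the sheaf on $X$ induced by $F$, and $\omega = \sfZ \times_{\Z/2\Z} \sfo$ is the integral orientation sheaf along the orbits.
In particular, $H_k(G, \sfZ) \cong H_c^{n-k}(X, \sfZ \times_{\Z/2\Z} \sfo)$.
\end{theoremA}

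The theorem of \cite{PY4} is the case where $\tilde G$ is principal and $F = \sfZ$.
Local triviality and finite dimension are standing hypotheses there too, see \cite[Sections 1.1 and 3]{PY4}.

The proof in \cite{PY4} introduces the transformation groupoid of $G$ acting on $E = \tilde G^T$ and maps it to $G$.
It then draws on the theory of \cite[Section 4]{CM00}: the derived direct image for groupoid homomorphisms, the description of its stalks by comma groupoids, its Leray spectral sequence, and, twice, the Morita invariance of homology.
For smooth foliations, Crainic and Moerdijk had used the same spectral sequence to show that integration along the leaves is bijective in a range of degrees determined by the connectivity of the holonomy covers \cite{CM04}.
The case of substitution tilings is in \cite[Section 5.2]{PY1}.

Our proof needs none of that theory, and in fact no theorem about groupoid homology.
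Instead of pushing sheaves forward to the groupoid $G$, we move the complex defining $H_\bullet(G, F)$ to the space $X$.
The Čech complex $C_\bullet$ of the étale map $E \to X$ resolves $\sfZ$.
Hence, if $F^\bullet$ is the resolution of $F$ used to define homology, then
\[
C_\bullet \otimes \bar F^\bullet \otimes \omega
\]
resolves $\bar F \otimes \omega$.
By the classical Thom isomorphism, each term has compactly supported cohomology only in degree $n$, and this group is the corresponding chain group of $G$.
Such a resolution computes cohomology just as an acyclic one does, with a shift by $n$.

The space $E$ and the cancellation of two orientation signs are taken from \cite{PY4}.
The complex $C_\bullet$ is a version on $X$ of the bar resolution of \cite[2.2]{CM00}.
The two lemmas we use are classical, and the double complex argument goes back to Weil's proof of the de Rham theorem \cite{Wei52}.
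What we add is the observation that the resolution above reduces the duality to these lemmas.
We do not revisit the Künneth formula or the computations for solenoids in \cite{PY4}.\footnote{The Künneth formula \cite[Theorem A]{PY4} needs a restriction on the coefficients. For two one-point groupoids with coefficients $\Z/2\Z$, its sequence in degree $1$ would read $0 \to 0 \to 0 \to \Z/2\Z \to 0$. This has no bearing on the duality theorem.}

\medskip
Section \ref{sec:prelim} fixes the notation and proves the two lemmas.
Section \ref{sec:duality} contains the proof of Theorem \ref{thmA}, followed by two examples.

\section{Preliminaries}\label{sec:prelim}

All spaces and groupoids are locally compact and Hausdorff, and all sheaves are sheaves of abelian groups.

\subsection{Sheaves on locally compact spaces}

We use the following textbook facts, for which see \cite[Sections 2.5 and 2.6]{KS94} and \cite[Chapter III]{Ive86}.

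\begin{enumerate}
\item[(S1)] The groups $H_c^\bullet(Y, M)$ can be computed from any c-soft resolution of $M$.
The functor $\Gamma_c$ preserves short exact sequences of c-soft sheaves.
If the first term of a short exact sequence is c-soft, then the second is c-soft if and only if the third is.
Restriction to closed subspaces, pullback along local homeomorphisms, and the direct images with compact supports $\varphi_!$ all preserve c-softness.

\item[(S2)] Let $\dim Y$ be the least $d$ such that $H_c^q(Y, -) = 0$ for all $q > d$.
Then $\dim \R^n = n$.
If the fibers of a map $Y' \to Y$ have dimension at most $n$, then $\dim Y' \le \dim Y + n$.
If $Y' \to Y$ is a surjective local homeomorphism, then $\dim Y' = \dim Y$.
When $\dim Y \le d$, truncating the Godement resolution gives c-soft resolutions
\[
0 \to M \to A^0(M) \to \dots \to A^d(M) \to 0
\]
in which each $A^q$ is an exact functor.

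\item[(S3)] If $\varphi \colon Y' \to Y$ is a local homeomorphism, then $\varphi_! \sfZ$ has as stalk at $y$ the free abelian group on $\varphi^{-1}(y)$, and $\varphi_! \sfZ \otimes M = \varphi_! \varphi^* M$.
Applying this to a c-soft resolution $A^\bullet$ of $M$, we get
\[
H_c^q(Y, \varphi_! \sfZ \otimes M) = H^q(\Gamma_c(Y', \varphi^* A^\bullet)) = H_c^q(Y', \varphi^* M).
\]
A map between two such spaces over $Y$ acts on the complexes $\Gamma_c(Y', \varphi^* A^\bullet)$ by summation over its fibers.

\item[(S4)] If $\pi \colon Y \to B$ is a fiber bundle with fibers $Y_b \cong \R^n$, then $\omega_\pi = R^n \pi_! \sfZ$ is locally constant, with infinite cyclic stalks $H_c^n(Y_b, \Z)$.
It is compatible with pullbacks and isomorphisms of bundles.
For any sheaf $N$ on $B$, the projection formula gives $R^n \pi_! \pi^* N = N \otimes \omega_\pi$, and $R^q \pi_! \pi^* N = 0$ for $q \ne n$.
\end{enumerate}

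The generators of the stalks of $\omega_\pi$ are the orientations of the fibers.
Thus $\omega_\pi = \sfZ \times_{\Z/2\Z} \sfo$, where $\sfo$ is the double cover of fiberwise orientations.

\subsection{Étale groupoids and their homology}

Let $G$ be an étale groupoid whose unit space $T$ has finite dimension.
We write $G^{(p)}$ for the space of composable tuples $g = (g_1, \dots, g_p)$, and put $s(g) = s(g_p)$; for $p = 0$ we have $G^{(0)} = T$ and $s = \mathrm{id}$.
The face map $d_i \colon G^{(p)} \to G^{(p-1)}$ deletes $g_1$ if $i = 0$, multiplies $g_i$ with $g_{i+1}$ if $0 < i < p$, and deletes $g_p$ if $i = p$.
For $p = 1$ this means $d_0 = s$ and $d_1 = r$.

A $G$-sheaf is a sheaf $F$ on $T$ with a continuous action of $G$.
Its homology is defined as follows \cite[Section 3]{CM00}.
Choose a bounded resolution $F \to F^\bullet$ by c-soft $G$-sheaves, and form the double complex $\Gamma_c(G^{(p)}, s^* F^j)$.
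One differential comes from $F^\bullet$.
The other is $\sum_i (-1)^i d_i$, where
\begin{equation}\label{eq:faces}
(d_i a)(h) = \sum_{d_i g = h} a(g) \quad (i < p), \qquad (d_p a)(h) = \sum_{d_p g = h} g_p \cdot a(g).
\end{equation}
Then $H_k(G, F)$ is the homology of the total complex in degree $k = p - j$.

\subsection{Two classical lemmas}

For $n = 0$, the first lemma is the usual statement that acyclic resolutions compute cohomology.

\begin{lemma}\label{lem:acyclic}
Suppose $\dim Y < \infty$.
Let $P_\bullet$ be a chain complex of sheaves on $Y$ whose only homology is $M$, in degree $0$.
If $H_c^q(Y, P_m) = 0$ for all $m$ and all $q \ne n$, then
\[
H_k\bigl(H_c^n(Y, P_\bullet)\bigr) \cong H_c^{n-k}(Y, M).
\]
\end{lemma}

\begin{proof}
Consider the double complex $\Gamma_c(Y, A^q(P_m))$ given by (S2), with total degree $m - q$.
Since $0 \le q \le d$, each total degree involves finitely many terms, so its homology can be computed starting from either direction.
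The functors $\Gamma_c(Y, A^q(-))$ are exact, so in the $m$-direction only the line $m = 0$ survives, carrying the complex $\Gamma_c(Y, A^\bullet(M))$.
In the $q$-direction only the line $q = n$ survives, carrying $H_c^n(Y, P_\bullet)$.
Both sides of the claim are therefore the total homology in degree $k - n$.
\end{proof}

The second lemma is the Thom isomorphism.
Let $L \cong \R^n$, put $\omega_L = H_c^n(L, \Z)$, and let $N$ be an abelian group.
Define an isomorphism
\[
\int_L \colon H_c^n(L, N \otimes \omega_L) = N \otimes \omega_L \otimes \omega_L \to N, \qquad a \otimes u \otimes u \mapsto a,
\]
where $u$ is a generator of $\omega_L$.
As $(-u) \otimes (-u) = u \otimes u$, it does not depend on $u$.
Consequently it is natural both in $N$ and for all homeomorphisms of $L$, provided these act on the coefficients $\omega_L$ as well.

\begin{lemma}\label{lem:thom}
Let $\pi \colon Y \to B$ be a fiber bundle with fiber $\R^n$, and let $F$ be a c-soft sheaf on $B$.
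Then $H_c^q(Y, \pi^*(F \otimes \omega_\pi)) = 0$ for $q \ne n$, and we have an isomorphism
\[
H_c^n(Y, \pi^*(F \otimes \omega_\pi)) \to \Gamma_c(B, F), \qquad \xi \mapsto \Bigl( b \mapsto \int_{Y_b} \xi|_{Y_b} \Bigr).
\]
\end{lemma}

\begin{proof}
Take a c-soft resolution $A^\bullet$ of $\pi^*(F \otimes \omega_\pi)$.
Then $K^\bullet = \pi_! A^\bullet$ is a complex of c-soft sheaves with $\Gamma_c(B, K^\bullet) = \Gamma_c(Y, A^\bullet)$.
By (S4), its only cohomology sheaf is $F \otimes \omega_\pi \otimes \omega_\pi \cong F$ in degree $n$, and on stalks this isomorphism is $\int_{Y_b}$.
In particular all its cohomology sheaves are c-soft.
By (S1) and induction on the degree, starting from $0$, so are its sheaves of cocycles and coboundaries.
Hence $\Gamma_c(B, -)$ commutes with taking the cohomology of $K^\bullet$, which is the claim.
\end{proof}

\section{Poincaré duality}\label{sec:duality}

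Let $\tilde G$ be a groupoid with unit space $X$, such that $r \colon \tilde G \to X$ is a fiber bundle with fiber $\R^n$, and write $\omega = \omega_r$.
Let $f \colon T \to X$ be a generalized transversal in the sense of Putnam and Spielberg \cite{PS99}, with $\dim T < \infty$.
We put
\[
E = \tilde G^T = T \times_X \tilde G, \qquad G = \tilde G|_T = T \times_X \tilde G \times_X T,
\]
with the fiber product topologies.
The range map $\rho \colon E \to T$ is a pullback of $r$, hence a bundle with fiber $\R^n$ and orientation sheaf $\omega_T = f^* \omega$.

All we need from transversality is that \emph{the source map $\sigma \colon E \to X$ is a surjective local homeomorphism}.
This just restates the definition, see \cite[Definition 2.3]{PY2}.
Indeed, $f(T)$ is required to meet every orbit.
Moreover, each point of $E$ is required to have arbitrarily small neighborhoods $V \times_X U$, with $V \subset T$ and $U \subset \tilde G$ open, which $\sigma$ maps bijectively onto the open set $s(U)$.
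In particular, $G$ is étale, and (S2) gives
\begin{equation}\label{eq:dim}
\dim X = \dim E \le \dim T + n < \infty.
\end{equation}

A $G$-sheaf $F$ induces a sheaf $\bar F$ on $X$.
On the domain of a local section $\epsilon$ of $\sigma$ we take $(\rho \epsilon)^* F$, and on the overlap of two domains we glue by the action of the continuous $G$-valued map $x \mapsto \epsilon'(x) \epsilon(x)^{-1}$.
Thus $\sigma^* \bar F = \rho^* F$: each $e \in E$ gives an identification $\bar F_{\sigma(e)} = F_{\rho(e)}$, and replacing $e$ by $g e$ composes it with the action of $g$.
The functor $F \mapsto \bar F$ is exact, respects tensor products, and sends $\sfZ$ to $\sfZ$.

Left translation by $\gamma \in \tilde G$ is a homeomorphism $\tilde G^{s(\gamma)} \to \tilde G^{r(\gamma)}$, and these maps form an isomorphism of bundles over $\tilde G$.
By (S4) they define a continuous action of $\tilde G$ on $\omega$.
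So $\omega_T$ is a $G$-sheaf, and the sheaf it induces on $X$ is $\omega$.

\begin{theorem}\label{thm:duality}
For every $G$-sheaf $F$ and every $k \in \Z$, there is an isomorphism
\[
H_k(G, F) \cong H_c^{n-k}(X, \bar F \otimes \omega).
\]
\end{theorem}

\begin{proof}
Fix a bounded resolution $F^\bullet$ of $F$ by c-soft $G$-sheaves, and put $M^j = \bar F^j \otimes \omega$.
Since $\omega$ is locally free, $M^\bullet$ is a resolution of $\bar F \otimes \omega$.

\smallskip
\emph{The resolution.}
Consider the spaces
\[
E_p = \{ (e_0, \dots, e_p) \in E^{p+1} \mid \sigma(e_0) = \dots = \sigma(e_p) \},
\]
with the local homeomorphisms $\sigma_p \colon E_p \to X$, and the maps $d_i \colon E_p \to E_{p-1}$ that omit $e_i$.
The sheaves $C_p = \sigma_{p!} \sfZ$ form a complex with differential $\sum_i (-1)^i d_i$.
Its stalk at $x$ is the complex of ordered chains of the simplex with vertex set $\sigma^{-1}(x) \ne \emptyset$.
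Coning off at a vertex shows that the augmentation of this stalk is a homotopy equivalence onto $\Z$.
Hence the only homology of
\[
P_\bullet = \Tot(C_\bullet \otimes M^\bullet), \qquad P_m = \bigoplus_{p - j = m} C_p \otimes M^j,
\]
is $\bar F \otimes \omega$, in degree $0$.

\smallskip
\emph{Its terms.}
Put $\pi_0 = \rho$, and for $p > 0$ define
\[
\pi_p \colon E_p \to G^{(p)}, \qquad (e_0, \dots, e_p) \mapsto (e_0 e_1^{-1}, \dots, e_{p-1} e_p^{-1}).
\]
The fiber of $\pi_p$ over $g$ is
\[
L_g = \{ (g_1 \cdots g_p e, \dots, g_p e, e) \mid e \in \rho^{-1}(s(g)) \}.
\]
So the last coordinate identifies $\pi_p$ with the pullback of the bundle $\rho$ along $s \colon G^{(p)} \to T$, whose orientation sheaf is $s^* \omega_T$.
The same coordinate identifies $\sigma_p^* M^j$ with $\pi_p^*(s^* F^j \otimes s^* \omega_T)$.
As $s^* F^j$ is c-soft, (S3) and Lemma \ref{lem:thom} give
\begin{equation}\label{eq:terms}
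H_c^q(X, C_p \otimes M^j) = H_c^q(E_p, \sigma_p^* M^j) \cong
\begin{cases}
\Gamma_c(G^{(p)}, s^* F^j) & (q = n),\\
0 & (q \ne n).
\end{cases}
\end{equation}
Explicitly, a class $\xi$ of degree $n$ goes to the section $g \mapsto \int_{L_g} \xi$.

\smallskip
\emph{Its differentials.}
The isomorphism \eqref{eq:terms} is natural in $F^j$, so it respects the differential in $j$.
As for the faces, we have $\pi_{p-1} d_i = d_i \pi_p$.
Thus $d_i^{-1}(L_h)$ is the disjoint union of the fibers $L_g$ with $d_i g = h$, and $d_i$ maps each of them homeomorphically onto $L_h$.
By (S3), the restriction of $d_i \xi$ to $L_h$ is the sum of the images of the classes $\xi|_{L_g}$.
This sum is finite because $\xi$ is represented by a compactly supported cocycle.

If $i < p$, the last coordinate is unchanged, so $L_g \to L_h$ is the identity in terms of our identifications, and so is the map on coefficients.
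If $i = p$, the last coordinate changes from $e$ to $g_p e$, so $g_p$ acts by translation on the fiber and by its action on the coefficients $F^j \otimes \omega_T$.
The naturality of $\int$ now gives
\[
\int_{L_h} d_i \xi = \sum_{d_i g = h} \int_{L_g} \xi \quad (i < p), \qquad
\int_{L_h} d_p \xi = \sum_{d_p g = h} g_p \cdot \int_{L_g} \xi.
\]
These are the formulas \eqref{eq:faces}.

\smallskip
We have shown that $H_c^n(X, P_\bullet)$ is the complex defining $H_\bullet(G, F)$.
By \eqref{eq:dim} and \eqref{eq:terms}, Lemma \ref{lem:acyclic} applies to $P_\bullet$, and it gives the theorem.
\end{proof}

\begin{remark}
The resolution $F^\bullet$ was arbitrary, so the proof does not even use the fact that groupoid homology is independent of this choice.
When $T$ is totally disconnected, $\sfZ$ is itself c-soft and we may take $P_\bullet = C_\bullet \otimes \omega$.
Then \eqref{eq:terms} identifies $H_c^n(E_p, \sigma_p^* \omega)$ with the group $C_c(G^{(p)}, \Z)$ of Matui's complex \cite{Mat12}.
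\end{remark}

\subsection{Examples}

In both of the following examples $\tilde G$ may have nontrivial stabilizers.

\begin{example}
Let $\R^n$ act on $X$, and let $T$ be a finite-dimensional generalized transversal for $\tilde G = \R^n \ltimes X$.
The bundle $r$ is trivial, so $H_k(G, \sfZ) \cong H_c^{n-k}(X, \sfZ)$.
This covers tiling flows of finite local complexity, with periodic tilings allowed.
For an irrational flow on the $2$-torus, it gives the groups $\Z$, $\Z^2$, $\Z$ in degrees $-1$, $0$, $1$, in agreement with \cite[Section 3.1]{PY4}.
\end{example}

\begin{example}
Let $X$ be a connected manifold with universal cover $\R^n$, let $\tilde G$ be its fundamental groupoid, and let $T$ be a point.
Then $G = \pi_1(X)$, the space $E$ is the universal cover, and $\bar F$ is the local system of a $G$-module $F$.
Theorem \ref{thm:duality} becomes the classical duality $H_k(\pi_1(X), F) \cong H_c^{n-k}(X, \bar F \otimes \omega)$, cf.~\cite[Section VIII.10]{Bro94}.
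\end{example}

\end{document}
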